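# Strong normalization and unrestricted focusing for linear logic with fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baelde proved that μMALL, first-order multiplicative-additive linear logic with induction and coinduction, is weakly normalizing, and that its two focused calculi are complete for quasi-finite derivations. We strengthen both theorems. When unification is finitary, cut elimination is strongly normalizing modulo the exchange of adjacent cuts, even with exponentials and second-order quantifiers added. For arbitrary unification, we prove Baelde's conjecture that quasi-finiteness extends to a class of derivations closed under cut elimination. Finally, the μ-focused calculus is complete with no finiteness hypothesis, whereas the ν-focused calculus is not.

## 1. Previous and new results

The disequality rule of μMALL has one premise for each member of a complete set of unifiers (csu). Derivations are well-founded, but may branch infinitely. A derivation is *quasi-finite* if it is cut-free, has finite height, and uses finitely many coinvariants. Baelde [1] proves:

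- **(B1)** Every μMALL derivation reduces to a cut-free one.
- **(B2)** Every sequent with a quasi-finite derivation has both a μ-focused and a ν-focused derivation.

He leaves strong normalization open. He conjectures that quasi-finiteness can be refined to allow cuts and to be preserved by their elimination. He also writes that the restriction in (B2) "appears to be essential".

To my knowledge these are still the best results for this calculus. Cut admissibility has been proved semantically for propositional fragments [2, 3]. Cut elimination and focusing are known for different fixed-point calculi, with non-wellfounded or ordinal-indexed proofs [4, 5, 6]. Strong normalization is known without fixed points, for proof nets [7, 8] and for the MALL sequent calculus modulo commutations [9]. It is also known for non-linear term calculi with (co)inductive types [10, 11].

Call the exchange of two adjacent cuts a *swap*, and every other reduction step *proper*. Let μLL² be μMALL with exponentials and second-order quantifiers.

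**Theorem 1 (strong normalization).** Suppose every csu is finite. In μMALL and in μLL², every reduction sequence contains only finitely many proper steps. If every csu has at most one element, as for first-order terms, then a natural number W(Π), defined in §3, is unchanged by swaps and strictly decreased by every proper step.

Neither qualification can be dropped. Swaps can cycle. An infinite csu gives a derivation with infinitely many independent redexes. Since a topmost cut always admits a proper step, Theorem 1 says that every strategy avoiding an endless run of swaps reaches a cut-free derivation.

The next two theorems concern μMALL with no assumption on unification. The *outline* of a formula is obtained by erasing the terms outside fixed-point operators: in μBt we erase t and keep B. The *stock* of a derivation is the set of its coinvariants and of the outlines of the formulas in its sequents. A derivation is *bounded* if its height and its stock are finite. Every finite derivation is bounded.

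**Theorem 2 (Baelde's conjecture).** A cut-free derivation is bounded if and only if it is quasi-finite. If Π is bounded, then so is every reduct of Π under Baelde's transfinite reduction relation, and its height is at most W(Π) < ∞.

**Theorem 3 (unrestricted focusing).** Every provable sequent has a μ-focused derivation. The order in which asynchronous formulas are treated can be prescribed arbitrarily.

**Theorem 4.** Over simply typed λ-terms, some provable sequent has neither a quasi-finite derivation nor a ν-focused derivation.

Thus Theorem 3 covers strictly more sequents than (B2), and the two focused calculi differ in strength. The only cited theorem used in the proofs is (B1), for Theorem 3.

**Sources of the methods.** The measure W comes from a variant of the weighted relational model [12], used as a strictly monotone interpretation in the manner of Gandy [13]. Its finiteness is proved with an orthogonality modelled on Ehrhard's finiteness spaces [14]. Related semantic accounts of strong normalization are [15, 16]. Fixed points are interpreted in a lattice of biorthogonally closed sets, as in [1, 17]. The focusing proof uses a permutation argument in the tradition of [18, 19]. It also uses the familiar delay A⊗1 (cf. [20]), here as a coinvariant.

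## 2. The calculi

### Formulas and rules

Formulas are built from atoms, negated atoms and fixed-point variables p by the dual pairs

⊗/⅋, 1/⊥, ⊕/&, 0/⊤, ∃/∀, =/≠, μ/ν.

The letters t and x may denote tuples. In μBt and νBt, the *operator* B = λpλx.C has *body* C. Fixed-point variables are never negated, and (νBt)^⊥ = μB̄t, where B̄px = (Bp^⊥x)^⊥. Formulas in sequents have no free fixed-point variables.

The rules are the axiom ⊢ A^⊥, A, cut, the usual one-sided MALL and quantifier rules, and the following.

- (=) ⊢ t=t.
- (≠) From ⊢ Γσ for all σ ∈ csu(s,t), infer ⊢ Γ, s≠t.
- (μ) From ⊢ Γ, B(μB)t, infer ⊢ Γ, μBt.
- (ν) From ⊢ Γ, St and ⊢ S^⊥x, BSx, with x fresh, infer ⊢ Γ, νBt. The predicate S is the *coinvariant*.

A csu is fixed for each unification problem, with csu(t,t) = {id}. In μMALL, operators and coinvariants have no free term variables.

The calculus μLL² drops this last restriction. It adds weakening, contraction, dereliction and promotion, and quantifiers over predicate variables α, which are distinct from fixed-point variables.

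A substitution θ turns a derivation Π into an *instance* Πθ. Extending the signature is a special case. We use only this property of the definition in [1]:

**(I)** Πθ ends with the same rule as Π. Each of its premises is the corresponding premise of Π or an instance of it. For the rule ≠, each is an instance of some premise of Π.

### Functoriality

The *shape* of a formula is obtained by erasing all terms and replacing each maximal subformula without free fixed-point variables by •. Its *rank*, rk, is the number of nodes of the shape other than •. The shape and rank of an operator, or of a ν rule on it, are those of its body. Substituting for term variables or for variables α preserves shapes.

Let C(p) have no free fixed-point variable other than p, and let P, Q be predicates. The *template* T_C is a derivation of ⊢ C(P)^⊥, C(Q) with open leaves ⊢ P^⊥t, Qt, called *holes*. It is defined by recursion on rk C.

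- If p does not occur in C, it is an axiom. If C = pt, it is a hole.
- If C = ν(λqλx.E(p,q))t, put M = ν(λqλx.E(P,q)). Apply the ν rule with coinvariant M. Its first premise is an axiom. Its second premise follows from T_{E(p,M)} by a μ rule.
- If C is a μ-formula, use the previous clause for C(p^⊥)^⊥, with (Q^⊥,P^⊥) in place of (P,Q).
- Otherwise, η-expand the main connective and use the templates of the immediate subformulas.

Write T_B for the template of the body of B. Filling its holes with instances of Ξ gives Baelde's functoriality derivation, written T_B[Ξ].

**Lemma 5.** T_C is finite, has no cut or ≠ rule, and has only ν rules of rank less than rk C. The shape of C determines its tree of rule names, the correspondence of formula occurrences across its rules, and the shapes of its ν rules.

*Proof.* Induct on rk C. In the ν clause, the new ν rule has body E(Q,q), and the recursive call is on E(p,M). The shapes of both are determined by that of E(p,q). Both have rank at most rk E(p,q) < rk C. The μ clause is dual, and the others are immediate. ∎

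### Reduction

Write Π;Ξ for a cut. The following steps may be applied anywhere, with the premises of the cut in either order. For μMALL they are the steps of [1].

- **Swap.** (Π₁;Π₂);Π₃ → (Π₁;Π₃);Π₂, when both cut formulas belong to Π₁.
- **Axiom.** Id;Π → Π.
- **Commutation.** Suppose one premise ends with a logical or structural rule, other than promotion, in which the cut formula is not principal. Move the cut into every premise of that rule containing the cut formula, instantiating the other derivation as needed.
- **Key steps.** These are the usual steps for ⊗/⅋, ⊕/&, 1/⊥ and the quantifiers, and for promotion against weakening, dereliction and contraction. The step for =/≠ is like that for 1/⊥. For fixed points,

  ν(Π,Θ) ; μ(Π′) → Π ; (Θ[t/x] ; (T_B[ν(Id,Θ)] ; Π′)).
- **Box step.** A promotion whose principal formula is cut against a context formula of another promotion moves inside the latter.

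Baelde's relation →* is the least transitive relation containing → such that ρ(Πᵢ)ᵢ →* ρ(Ξᵢ)ᵢ for every rule ρ whenever Πᵢ →* Ξᵢ for all i.

A ≠ rule is *branching* if it has at least two premises. A *surface step* is a step that does not take place above a branching ≠ rule. The *inner derivations* of Π are the premises of its lowest branching ≠ rules.

## 3. A decreasing measure

### Weights

Let N = ℕ ∪ {∞}, with 0·∞ = 0. Arbitrary sums in N may be reordered, and multiplication distributes over them. Let D be the set of finite *labels*

d ::= ∗ | ι₀(d) | ι₁(d) | π(d,d).

Informally, a label describes how a formula is used. The label ∗ lets us count subderivations that reduction would discard.

A *weight* on a finite set J of coordinates is a function f : D^J → N. Weights are ordered pointwise. We use this notation:

- f(∗) is the value of f at the tuple (∗,…,∗), and δ is the indicator function of that tuple.
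- f_d is f with its last coordinate fixed to d.
- f×g is the product of weights on disjoint coordinates.
- (f;g)(γ,γ′) = Σ_d f(γ,d)g(d,γ′), and I is the identity matrix.
- f ≻ g means f ≥ g+δ.

A label constructor c ∈ {ι₀,ι₁,π} of arity k merges k coordinates of a weight into one:

(cf)(γ,c(a₁,…,a_k)) = f(γ,a₁,…,a_k),  (cf)(γ,∗) = f(γ,∗,…,∗),

and (cf)(γ,d) = 0 for all other d.

### The weight of a derivation

We define a weight ⟦Π⟧ whose coordinates are the formula occurrences in the conclusion of Π, and put

**W(Π) = ⟦Π⟧(∗).**

Below, f, g and fᵢ are the weights of the premises. A hole may be assigned any weight. A cut has weight f;g. Every other rule except promotion has weight **L+2δ**, where L is as follows.

| Rule | L |
|---|---|
| axiom | I |
| 1, =, ⊤ | 0 |
| ⊥, weakening | f×δ |
| ≠ | (supᵢ fᵢ)×δ |
| quantifiers | f |
| ⊗ | π(f₀×f₁) |
| ⅋, contraction | πf |
| ⊕ᵢ | ιᵢf |
| & | ι₀f₀+ι₁f₁ |
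| μ, dereliction | ι₀f |
| ν | f;h |

For a ν rule on B whose second premise has weight g, the matrix h is the least solution of

h_∗ = g_∗,  h_{ι₀(a)} = (g;Φ_B(n))_a,  where n = (I+2δ);h + 2δ,  (1)

with h_d = 0 for all other d. Here Φ_B(n) is the weight of T_B when every hole has weight n. Note that if g = ⟦Θ⟧, then n = ⟦ν(Id,Θ)⟧.

A promotion with k context formulas has the weight m defined by recursion on the label of its principal formula:

- m_∗ = f_∗ + 2^{k+1}δ;
- m_{ι₀(a)} = f_a and m_{ι₁(a)} = 0;
- m_{π(a,b)} = 2^k π^k(m_a×m_b).

Here π^k merges each of the k pairs of corresponding context coordinates.

This is a definition by recursion on the ranks of ν rules. Suppose the clauses for ranks below rk B are defined and monotone in the premises. By Lemma 5, Φ_B is then defined and monotone. By Knaster–Tarski, (1) has a least solution, and it is monotone in g. Hence all clauses are monotone. The same induction shows that Φ_B depends only on the shape of B, and in particular not on P and Q.

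**Lemma 6.** For derivations without holes:

(a) W(Π) ≥ 2, and W(Π) ≥ W(Π′)+1 for each premise Π′ of Π.

(b) ⟦Πθ⟧ ≤ ⟦Π⟧.

(c) Every rule except a branching ≠ rule preserves ≻ in each premise.

*Proof.* Part (a) follows by induction from the clauses, using h(∗) = g(∗) for ν. Part (b) follows from (I), monotonicity, and preservation of shapes. For (c), regard the weight of the conclusion as a function of one premise weight f. It is monotone. By (a), its value at ∗ is c·f(∗) plus a monotone function of f, where c ≥ 1 does not depend on f. ∎

**Lemma 7.** Swaps preserve ⟦Π⟧, and no step increases it. For a proper surface step Π → Π′ we have ⟦Π⟧ ≻ ⟦Π′⟧.

*Proof.* By monotonicity and Lemma 6(c), it suffices to treat a step at the root. By Lemma 6(b), instantiations in the reduct can be ignored. A swap only exchanges two summations.

*Axiom.* (I+2δ);g ≥ g+4δ.

*Commutation.* Let the commuted rule have weight L(fᵢ)+2δ, and let the other premise have weight g. Then L(fᵢ);g ≥ L(fᵢ;g), where g is attached only to the premises containing the cut formula. This is an equality by linearity, except for ≠, where it follows from monotonicity. Also 2δ;g ≥ 4δ. So the redex has weight at least L(fᵢ;g)+4δ, while the reduct has weight at most L(fᵢ;g)+2δ.

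*Key steps without promotion.* The redex has weight (L+2δ);(L′+2δ) ≥ L;L′+4δ. It remains to see that L;L′ dominates the weight of the reduct. This is immediate for units, equality and quantifiers. For ⊗/⅋, keep only the summands with label π(a,b). For ⊕ᵢ/&, keep those with label ιᵢ(a). For ν/μ, keep those with label ι₀(a). By (1), they add up to

⟦Π⟧ ; ⟦Θ⟧ ; Φ_B(⟦ν(Id,Θ)⟧) ; ⟦Π′⟧,

as required.

*Key steps with promotion.* Let the promotion have weight m, premise weight f, and k context formulas. Let the opposite rule have weight L′+2δ and premise weight g. The redex has weight at least m;L′+4δ. We again compare m;L′ with the reduct. By Lemma 6(a), a weakening or contraction has weight L+2δ ≤ 2L.

- For dereliction, the labels ι₀(a) contribute f;g.
- For weakening, m;L′ = m_∗×g ≥ 2^k δ×g. This dominates the result of k weakenings on g.
- For contraction, the labels π(a,b) contribute 2^k π^k(Σ_{a,b} m_a×m_b×g(a,b,–)). This dominates the result of two cuts against the promotion followed by k contractions.

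*Box step.* Let m be as above. Let m′ be the weight of the other promotion, with premise weight g and l+1 context formulas. The reduct is a promotion with premise weight m;g and k+l context formulas. Call its weight m″. Since m(∗) ≥ 2^{k+1},

m;m′_∗ ≥ m;g_∗ + 2^{k+l+3}δ ≥ m″_∗+δ.

We show m;m′_d ≥ m″_d for all d, by induction on d. Equality holds for d = ιᵢ(a). For d = π(a,b), keep only the labels π(u,v) on the cut formula:

m;m′_{π(a,b)} ≥ 2^{k+l+1} π^{k+l}((m;m′_a)×(m;m′_b)) ≥ m″_{π(a,b)}.

Hence m;m′ ≻ m″. ∎

## 4. The measure is finite

Call a derivation *tame* if the premises of each of its ≠ rules have only finitely many distinct weights. We prove that W is finite on tame derivations.

### Candidates

A *vector* is a weight with one coordinate. For weights on the same coordinates, put ⟨f,g⟩ = Σ_γ f(γ)g(γ). For a constructor c, a vector u, and a weight f of the same arity as c,

⟨cf,u⟩ = ⟨f,u∘c⟩ + f(∗)u(∗).  (2)

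For a set G of vectors, let G^⊥ = {v : ⟨u,v⟩ < ∞ for all u ∈ G}. A *candidate* is a set X = X^⊥⊥ with δ ∈ X and δ ∈ X^⊥. Its members are therefore finite at ∗.

Candidates are closed under X ↦ X^⊥ and under nonempty intersections, and {δ}^⊥ is the largest one. So they form a complete lattice. If all members of G are finite at ∗, then cl G = (G∪{δ})^⊥⊥ is the least candidate containing G.

A weight f is *safe for* (X₁,…,X_n) if ⟨f,u₁×…×u_n⟩ < ∞ for all uᵢ ∈ Xᵢ^⊥. Equivalently, for a fixed j, testing all coordinates other than j always gives a vector in X_j. Three facts follow.

- **(S1)** δ is safe. Safety is preserved by finite sums and by passing to smaller weights.
- **(S2)** I is safe for (X^⊥,X). If f is safe for (…,X) and g for (X^⊥,…), then f;g is safe for the remaining candidates.
- **(S3)** If Xᵢ = Gᵢ^⊥, it suffices to test with uᵢ ∈ Gᵢ. To see this, enlarge the tests one coordinate at a time.

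For a candidate X, call a set K of vectors *X-replicable* if every u ∈ K satisfies three conditions:

- u(∗) < ∞;
- u∘ι₀ ∈ X;
- u∘π is bounded by a finite sum of products v×v′ with v,v′ ∈ K, repetitions allowed.

The union K(X) of all X-replicable sets is X-replicable, contains δ, and is monotone in X.

Add every candidate X to the language as a predicate constant of every arity, with negation X^⊥. By induction on formula size, ignoring terms, define a candidate [A]:

- [Xt] = X.
- [A] = cl ∅ if A is an atom, αt, 1, 0 or an equality.
- [A⊗A′] = cl{π(u×v) : u ∈ [A], v ∈ [A′]}.
- [A₀⊕A₁] = cl{ιᵢu : i ∈ {0,1}, u ∈ [Aᵢ]}.
- [∃x.A] = [A], and [∃α.A] = cl ⋃_X [A[X/α]].
- [!A] = cl K([A]).
- [μBt] is the least fixed point of φ_B(X) = cl{ι₀u : u ∈ [BXx]}.
- [A] = [A^⊥]^⊥ in the remaining cases.

Simultaneously, [C(X)] is monotone in a constant X substituted for a fixed-point variable. Indeed, the positive clauses are monotone, least fixed points are monotone in parameters, and the last clause reverses inclusion twice. So φ_B is monotone and the definition is legitimate.

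The candidate [A] does not depend on terms, so we may write [P] for a predicate P. Induction on C gives [C(P)] = [C([P])], for either kind of predicate variable.

**Proposition 8.** Let Π be a tame derivation of ⊢ A₁,…,A_n in the extended language. It may have holes ⊢ Xt, Yt, each carrying a weight safe for the candidates (X,Y). Then ⟦Π⟧ is safe for ([A₁],…,[A_n]). In particular, testing with δ gives W(Π) < ∞.

*Proof.* We induct on r ≤ ω, for derivations whose ν rules all have rank below r, with a subsidiary induction on ordinal height.

Holes are safe by assumption. By (S1) we may ignore the summands 2δ. Axioms and cuts are covered by (S2). The rules 1, =, ⊤, ⊥ and weakening are immediate. For ≠, tameness bounds the supremum by a finite sum of safe weights.

For the remaining rules other than promotion, test the context coordinates first. This commutes with L, so we may assume that the context is empty.

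*The rules ⊗, ⊕, μ and ∃α.* Here L is one of the generators of the required candidate. For μ, use [μB] = φ_B([μB]).

*The other quantifier rules.* The first-order ones change neither L nor the candidate. For ∀α, substitute an arbitrary constant X for α in the premise. This preserves height, ranks and weights. Hence f ∈ ⋂_X [A[X/α]] = [∀α.A].

*The rules ⅋ and &.* By (S3), test against δ and the generators of the dual candidate. The test against δ is finite because the premises are finite at ∗. By (2), the other tests have values

⟨f,u×v⟩ + f(∗)u(∗)v(∗)  and  ⟨fᵢ,u⟩ + (f₀(∗)+f₁(∗))u(∗).

These are finite by the induction hypothesis.

*Dereliction and contraction.* By (S3), test against u ∈ K([A]^⊥). Equation (2) and the three conditions on u give a finite value.

*Promotion, from ⊢ ?A₁,…,?A_k, A.* For a tuple u = (u₁,…,u_k) with uᵢ ∈ K([Aᵢ]^⊥), write m[u] and f[u] for the vectors obtained by testing the context with u. We claim that the set of all m[u] is [A]-replicable.

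First, m[u]∘ι₀ = f[u] ∈ [A], and m[u](∗) = f[u](∗) + 2^{k+1}∏ᵢuᵢ(∗) is finite. Next, by (2),

m[u](π(a,b)) = 2^k ⟨ m_a×m_b , ∏ᵢ (uᵢ∘π + uᵢ(∗)·δ×δ) ⟩.

The i-th factor is bounded by a finite sum of products of two members of K([Aᵢ]^⊥). Expanding, m[u]∘π is bounded by a finite sum of products m[v]×m[v′]. This proves the claim. Thus m[u] ∈ [!A], and (S3) applies.

*The rule ν.* Put Z = [S]. By induction, f ∈ Z and g is safe for (Z^⊥,[BZ]). For u ∈ Z, the value (u;h)(∗) = ⟨g,u×δ⟩ is finite. We may therefore form the candidate

Y = cl{u;h : u ∈ Z}.

Since f;h ∈ Y, it suffices to prove Y ⊆ [νB].

By the definition of Y, h is safe for (Z^⊥,Y). By (S1) and (S2), so is the matrix n of (1). Consider T_B with P = Z and Q = Y, and give its holes weight n. By Lemma 5, the outer induction hypothesis applies to it. So Φ_B(n) is safe for ([BZ]^⊥,[BY]), and g;Φ_B(n) is safe for (Z^⊥,[BY]).

Let u ∈ Z and v ∈ [BY]^⊥ = [B̄Y^⊥]. By (1) and (2),

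⟨ι₀v, u;h⟩ = ⟨g;Φ_B(n), u×v⟩ + v(∗)(u;h)(∗) < ∞.

Also ⟨ι₀v,δ⟩ = v(∗) < ∞. Hence ι₀v ∈ Y^⊥, which shows φ_{B̄}(Y^⊥) ⊆ Y^⊥. The least fixed point lies below every prefixed point, so [μB̄] ⊆ Y^⊥. Equivalently, Y ⊆ [νB]. ∎

### Proof of Theorem 1

When every csu is finite, all derivations are finite and hence tame. So W takes values in ℕ. If no csu has two or more elements, every step is a surface step, and Lemma 7 gives the second assertion.

For the first assertion, consider a sequence Π₀ → Π₁ → ⋯ and induct on W(Π₀). By Lemma 7, there is an index j after which no proper surface step occurs. The derivation Π_j has finitely many inner derivations. By Lemma 6(a), each has measure below W(Π₀).

After index j, surface swaps leave the inner derivations unchanged, and every other step reduces one of them. By induction, each undergoes only finitely many proper steps. ∎

### Proof of Theorem 2

A bounded cut-free derivation is clearly quasi-finite. Conversely, in a cut-free derivation, the outlines in a premise range over a finite set determined by the outlines in the conclusion and the coinvariant, if any. So a quasi-finite derivation has finitely many outlines at each of its finitely many depths.

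*A bounded derivation Π is tame.* Number the formulas of each sequent. For fixed e and n, the subderivations of height at most e with n conclusions have finitely many weights. This follows by induction on e. The premises have at most n+1 formulas. There are finitely many rule names, operators, and ways to distribute the formulas. Finally, the weight of a ≠ rule depends only on the *set* of weights of its premises.

Thus W(Π) < ∞. If Π →* Ξ, then ⟦Ξ⟧ ≤ ⟦Π⟧ by Lemma 7, monotonicity, and induction on →*. By Lemma 6(a), Ξ has height at most W(Π).

*The stock stays finite.* Substitution preserves outlines and coinvariants, because operators and coinvariants have no free term variables. So only the ν/μ step can enlarge the stock. It adds finitely many items, determined by its operator and coinvariant. Hence for every finite U there is a finite U⁺ ⊇ U such that one step takes a stock within U to a stock within U⁺.

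We prove by induction on w that for every finite U there is a finite U(w) ⊇ U with this property: if W(Π) ≤ w, the stock of Π is within U, and Π →* Ξ, then the stock of Ξ is within U(w). The case w = 0 is vacuous.

By induction on →*, the reduction from Π to Ξ is a finite chain of surface steps and *inner moves*. An inner move replaces every inner derivation by one of its →*-reducts. The chain is finite because rules other than branching ≠ have at most two premises.

By Lemma 7, the chain has at most w proper surface steps. In a stretch without such steps, each inner derivation undergoes a single →*-reduction, starting from measure at most w−1. Such a stretch takes a stock within V to a stock within V(w−1). So we can take U(w) to be the result of applying V ↦ V(w−1)⁺ to U a total of w+1 times. ∎

## 5. Focusing without quasi-finiteness

### The focused calculi

In the μ-focused calculus of [1], a formula is *asynchronous* if it is a negated atom or its main connective is one of ⅋, ⊥, &, ⊤, ∀, ≠, ν. Otherwise it is *synchronous*. Sequents are ⊢ Γ ⇑ Δ and ⊢ Γ ⇓ A, where Γ contains synchronous formulas and *frozen* formulas A^♯. The rules are as follows.

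- The rules for asynchronous connectives act on a formula of Δ. The second premise of ν is ⊢ ⇑ S^⊥x, BSx.
- *Store* moves a synchronous formula from Δ to Γ.
- *Freeze* moves a negated atom or ν-formula A from Δ to Γ, as A^♯.
- *Decide* infers ⊢ Γ, P ⇑ from ⊢ Γ ⇓ P, for P synchronous.
- The rules for synchronous connectives act on the formula after ⇓, and their premises keep the focus. The axioms are ⊢ (A^⊥)^♯ ⇓ A, for A an atom or μ-formula.
- *Release* infers ⊢ Γ ⇓ A from ⊢ Γ ⇑ A, for A asynchronous.

The ν-focused calculus exchanges the roles of μ and ν. There, μ-formulas are unfolded or frozen in Δ, and ν-formulas are treated under focus. A focused derivation of ⊢ Δ means a derivation of ⊢ ⇑ Δ.

To make the second sentence of Theorem 3 precise, fix a function selecting a formula of Δ in each sequent ⊢ Γ ⇑ Δ whose Δ is nonempty and entirely asynchronous. In this section, "focused" means μ-focused, with synchronous formulas stored at once and the selected formula treated otherwise.

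The difficulty is that a ν-formula must be treated as soon as it appears, while infinitely many later branches may need different coinvariants. We postpone the choice by first using the coinvariant

S_B = λx. νBx ⊗ 1.

Call B *delayable* if ⊢ ⇑ S_B^⊥x, BS_Bx has a focused derivation. We shall eventually show that every operator is delayable.

### Two lemmas on unfocused derivations

For a class 𝒟 of operators, a *𝒟-derivation* is a cut-free derivation whose axioms are on atoms or fixed points and whose ν rules have operators in 𝒟. Arbitrary axioms can be η-expanded to this form without adding ν rules.

Define the ordinal *size* of a derivation as follows. For ⊗, take the natural (Hessenberg) sum of the sizes of the premises, plus one. For every other rule, take their supremum, plus one. By (I), instantiation does not increase size. For ⊗, ⊕, ∃ and μ, size is strictly increasing in each premise.

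**Lemma 9.** Suppose ⊢ Γ, A has a 𝒟-derivation of size at most β, and the main connective of A is ⅋, ⊥, &, ∀ or ≠. Then so has each premise of the rule with principal formula A.

*Proof.* By induction on the derivation, the following replacements do not increase size:

- replace A₀⅋A₁ by A₀, A₁;
- replace A₀&A₁ by Aᵢ;
- replace ∀x.Px by Pt, for any term t;
- delete ⊥ or t≠t.

If the formula is principal, take the appropriate premise. Here we use instantiation for ∀, and csu(t,t) = {id} for ≠. Otherwise the last rule is not an axiom. Apply the induction hypothesis to the premises containing the formula or an instance of it, and reapply the rule.

For ∀, take t to be a fresh variable, after extending the signature. For s≠t and σ ∈ csu(s,t), instantiate the derivation by σ and delete sσ≠tσ. ∎

A sequent is *neutral* if it consists of synchronous formulas, negated atoms and ν-formulas. For Γ neutral, a *phase for A* in ⊢ Γ, A is a finite tree of synchronous rules with root ⊢ Γ ⇓ A, freezing marks being ignored. Each leaf is either *closed*, by an axiom or a rule 1 or =, or *open*, of the form ⊢ Γ′ ⇓ A′ with A′ asynchronous. The phase is *β-good* if, for each open leaf, ⊢ Γ′, A′ has a 𝒟-derivation of size below β.

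**Lemma 10.** If a neutral sequent ⊢ Γ has a 𝒟-derivation of size β, then one of the following holds.

(a) Some synchronous formula of Γ has a β-good phase.

(b) Γ = Γ′, νBt with B ∈ 𝒟, and for some S both ⊢ Γ′, St and ⊢ S^⊥x, BSx have 𝒟-derivations of size below β.

*Proof.* Induct on the derivation. An axiom, 1 or = gives (a), and ν gives (b). Otherwise the last rule ρ is ⊗, ⊕, ∃ or μ. Let P be its principal formula, and let ⊢ Γᵢ, Aᵢ be its premises, of sizes βᵢ.

If every Aᵢ has a β-good phase in its premise, then ρ combines these into a β-good phase for P.

Suppose some Aᵢ has none. It is synchronous, since otherwise a single open leaf would be such a phase. So its premise is neutral. The induction hypothesis gives (a) or (b) for this premise, with bound βᵢ, and the formula concerned lies in Γᵢ.

In case (a), Aᵢ belongs to the context of exactly one leaf of the phase. That leaf is open, because closed leaves have no synchronous formula in their context. Along the path to it, replace Aᵢ by P together with the context of the other premise of ρ, if there is one. The new leaf is derived by applying ρ below the derivation of the old leaf. The latter has size below βᵢ, so by strict monotonicity the new derivation has size below β. This gives (a).

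In case (b), apply ρ in the same way below the derivation of the sequent containing St. ∎

### Completeness

Let 𝒟 now be the class of delayable operators. For Γ neutral, form Γ° by replacing each νBt with B ∈ 𝒟 by νBt⊗1, and freezing the other ν-formulas and the negated atoms. This operation commutes with term substitution.

**Lemma 11.** If Γ is neutral and ⊢ Γ, Δ has a 𝒟-derivation, then ⊢ Γ° ⇑ Δ has a focused derivation.

*Proof.* Induct on a bound β for the size of the derivation, and then on the number of symbols in Δ. Terms are ignored in this count, and a fixed-point formula counts as one symbol.

If Δ contains a synchronous formula, store it. Otherwise, if Δ is nonempty, consider the selected formula.

- If it is ⊤, we are done.
- If its main connective is ⅋, ⊥, &, ∀ or ≠, apply its rule and use Lemma 9.
- If it is a negated atom, or νBt with B ∉ 𝒟, freeze it.
- If it is νBt with B ∈ 𝒟, apply the ν rule with coinvariant S_B and store νBt⊗1. The second premise is derivable because B is delayable.

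In each case the remaining premises have a smaller Δ and the same bound β, so the induction hypothesis applies.

Now let Δ be empty. By decide, ⊗, 1 and release, we have the derived rule

from ⊢ Λ ⇑ νBt, infer ⊢ Λ, νBt⊗1 ⇑.  (3)

Apply Lemma 10. In case (b), use (3) and then the ν rule with coinvariant S. Both premises follow from the outer induction hypothesis.

In case (a), the closed leaves of the phase use finitely many ν-formulas of Γ. For each of these that is not frozen in Γ°, use (3) and freeze it. Then decide on the given synchronous formula and follow its phase. Every closed leaf is now a valid focused rule. At an open leaf, release gives ⊢ Γ′° ⇑ A′, which follows from the outer induction hypothesis. ∎

**Lemma 12.** Every operator is delayable.

*Proof.* Induct on rk B. We must derive ⊢ μB̄x ⅋ ⊥, BS_Bx. The rules ⅋, ⊥ and μ reduce this to

⊢ (B(νB)x)^⊥, BS_Bx.

This is the conclusion of T_B for P = νB and Q = S_B. Its holes ⊢ μB̄t, νBt⊗1 follow from ⊗, an axiom and 1.

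By Lemma 5, the resulting derivation is cut-free and its ν rules have rank below rk B. Their operators are delayable by induction. After expanding axioms we have a 𝒟-derivation, and Lemma 11 applies with Γ empty. ∎

**Proof of Theorem 3.** By (B1), a provable sequent has a cut-free derivation. Expand its axioms. By Lemma 12 the result is a 𝒟-derivation, so Lemma 11 applies with Γ empty. ∎

## 6. The ν-focused calculus is incomplete

**Proof of Theorem 4.** Take a base type with constants z and s for zero and successor, and an atom a. We use the unification problem s(fz) ≐ f(sz) from [1].

Its unifiers are exactly the substitutions sending f to λx.s^k x for some k ≥ 0. Indeed, write the normal form of the value of f as λx.s^k r, with r not headed by s. Unless r = x, the two sides begin with different numbers of symbols s. These values of f are closed, so every csu realizes every k.

Define

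- R = μp. (a^⊥ ⅋ p),
- C = μ(λqλx. (x=z ⊗ ⊤) ⊕ ∃y. (x=sy ⊗ (a ⊗ qy))),
- G = ∀f. (s(fz)≠f(sz) ⅋ C(fz)).

The required sequent is **⊢ R, G⊗1**.

*It is provable.* The rules ⊗, 1, ∀, ⅋ and ≠ reduce it to the sequents ⊢ R, C(s^k z). For k = 0, use the first disjunct of C and the ⊤ rule. For k+1, unfold R once, use the second disjunct of C, and match a with a^⊥. This leaves the sequent for k.

*Claim: for no m is there a cut-free derivation of ⊢ (a^⊥)^m, 0, G⊗1*, where (a^⊥)^m denotes m copies.

Such a derivation must end with ⊗, and one premise must be ⊢ 1. Apply Lemma 9 to the other premise, with 𝒟 the class of all operators. It gives cut-free derivations of ⊢ (a^⊥)^m, 0, C(s^k z) for every k.

But derivability of this sequent implies m ≥ k, by induction on k. For k > 0, the derivation must unfold C and choose a disjunct. The premise containing the equality must be of the form ⊢ t=t. This forces the second disjunct, with y = s^{k−1}z. The premise containing a must be the axiom ⊢ a^⊥, a. What remains is the sequent for m−1 and k−1. Taking k = m+1 proves the claim.

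No ν-formula occurs in a cut-free derivation of ⊢ R, G⊗1. Consequently no axiom in such a derivation contains R.

*There is no ν-focused derivation.* Before its first decide rule, such a derivation must unfold R some finite number m of times and then freeze it. It thus reaches

⊢ ((a^⊥)^♯)^m, R^♯, G⊗1 ⇑.

Above this sequent, R^♯ is never principal and is in no axiom. Replace it by 0 and erase the focusing annotations. The result contradicts the claim.

*There is no quasi-finite derivation.* Suppose there is a cut-free derivation of finite height e. Put R₀ = 0 and R_{j+1} = a^⊥ ⅋ R_j. Replace each occurrence of R produced by j unfoldings with R_{e−j}, and delete those unfoldings. This gives a cut-free derivation of ⊢ R_e, G⊗1. Inverting the ⅋ connectives by Lemma 9 contradicts the claim. ∎
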